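\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\renewcommand{\S}{\mathbb S}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cG}{\mathcal G}
\newcommand{\cX}{\mathcal X}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\ba}{\mathbf a}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\law}{\operatorname{law}}
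\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Normalised Vicsek models with almost every kernel]{Global Cauchy theory and mean-field limit for normalised Vicsek models with almost every interaction kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The normalised Vicsek model divides by a flux which can vanish. Briant, Diez and Merino-Aceituno solved its kinetic equation for bounded Lipschitz kernels, locally in time and for data whose flux is bounded from below, and they derived it from a regularised particle system. We prove that these three restrictions can be dropped for almost every such kernel, in the sense of prevalence. Every probability measure on the torus, and every compactly supported one in the whole space, launches a unique global solution. The singular particle system is strongly well-posed and converges to this solution on every time interval. Viscosity and friction may be nonlinear; for the usual choices the mean square error is $O(1/N)$. The proof rests on a bound for the sublevel sets of the flux which is uniform over all probability measures. The exceptional set of kernels cannot be removed. It contains the kernel of Degond and Motsch, for which we obtain a global theory after adding to the flux an arbitrarily weak field depending only on the position.
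\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
In the Vicsek model \cite{Vic,DM}, agents of equal speed turn towards the mean direction of their neighbours and are subject to noise. This direction is obtained by normalising an average of velocities, called the flux. It is discontinuous where the flux vanishes, for instance at the centre of a vortex. The rigorous theory of the spatially inhomogeneous model stops at the first such zero. We show here that for almost every interaction kernel the dynamics passes through all zeros of the flux in a unique and stable way, at the kinetic level as well as at the particle level.

\subsection{Particular case: the model of Degond and Motsch}
Let $d\ge2$, let $\Omega$ be $\T^d=\R^d/\mathbb Z^d$ or $\R^d$, and put $\mathbf P_{\omega^\perp}=\mathrm{Id}-\omega\otimes\omega$ for $\omega\in\S^{d-1}$. The distribution $f(t,x,\omega)$ of agents with speed $c>0$ obeys
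\begin{equation}\label{eq:kin}
\partial_tf+c\,\omega\cdot\nabla_xf=\nabla_\omega\cdot(\sigma\nabla_\omega f)-\nabla_\omega\cdot\big(\nu f\,\mathbf P_{\omega^\perp}\Psi[f]\big),\qquad \Psi[f]=\frac{J[f]}{|J[f]|}.
\end{equation}
In the basic form of the model of \cite{DM}, the viscosity $\sigma$ and the friction $\nu$ are positive constants and
\begin{equation}\label{eq:DM}
J[f](t,x)=\int k(|x-x_*|)\,\omega_*\,f(t,x_*,\omega_*)\,dx_*d\omega_* .
\end{equation}

\noindent\textbf{Without normalisation.} If $\Psi$ is replaced by $J$, the coefficients are Lipschitz. Bolley, Ca\~nizo and Carrillo \cite{BCC} proved global well-posedness and the mean-field limit, with mean square error $O(1/N)$.

\smallskip
\noindent\textbf{With normalisation.} Gamba and Kang \cite{GK} constructed solutions under the a priori assumption that the flux does not vanish. Figalli, Kang and Morales \cite{FKM} showed that a spatially homogeneous flux which is non-zero initially remains so.

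\subsection{General forms of the model}
Briant, Diez and Merino-Aceituno \cite{BDM} let $\sigma$ and $\nu$ depend on $f$ and, writing $z=(x,\omega)$, consider fluxes
\begin{equation}\label{eq:flux}
J[\mu](t,z)=\int K(t,z,z_*)\,\mu(dz_*)
\end{equation}
with a bounded Lipschitz kernel $K$ taking values in $\R^d$. Their main theorem assumes that $f_0\in L^1\cap L^p$ with $p\ge2$ and that $\inf|J[f_0]|>0$. It gives a unique local solution, and obtains it as the mean-field limit of a regularised particle system. For short times this system agrees with the singular one with probability tending to one. Their solutions are global in several cases where the flux cannot vanish or the friction cancels the singularity. To our knowledge this is the strongest published result for \eqref{eq:kin} with the flux \eqref{eq:flux}.

We prove the following. The words `almost every' refer to prevalence, which is recalled in Section \ref{sec:frame} together with the hypotheses on $\sigma$ and $\nu$.

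\begin{theorem}[Global Cauchy theory and mean-field limit]\label{th:main}
For almost every bounded Lipschitz kernel $K$, the following holds for all $c>0$, all $\sigma,\nu$ satisfying {\rm(H2)}, and every compactly supported probability measure $f_0$ on $\Omega\times\S^{d-1}$.
\begin{itemize}
\item[(i)] Equation \eqref{eq:kin} has a unique global weak solution with datum $f_0$.
\item[(ii)] The particle system, without regularisation, has a pathwise unique global strong solution for every number $N$ of agents.
\item[(iii)] Propagation of chaos holds on every interval $[0,T]$. If $\sigma$ and $\nu$ are constant, the mean square error on the trajectories is at most $C_T/N$.
\end{itemize}
\end{theorem}

There is no condition on the initial flux, and the set of good kernels does not depend on the datum. Some kernels have to be excluded: we give a smooth one for which uniqueness fails from every datum.

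The kernel \eqref{eq:DM} is also outside our set of good kernels, since it gives zero flux to every isotropic distribution. We do not know whether it is globally well-posed for generic data. For this model on the torus we prove a global result once $J$ is replaced by $J+\lambda a(x)$, where $a$ is a fixed $C^1$ field and $\lambda\neq0$ is arbitrarily small. Frozen fields of this kind are used in physics to describe flocks in a disordered medium \cite{Duan}.

\subsection{Aims of the paper}
Our goals are:
\begin{itemize}
\item[(i)] to bound the volume of $\{|J[\mu]|\le\delta\}$ for all $\mu$ at once (Theorem \ref{th:generic});
\item[(ii)] to deduce the Cauchy theory and the mean-field limit from this bound (Theorems \ref{th:cauchy} and \ref{th:mf}), which proves Theorem \ref{th:main};
\item[(iii)] to treat smaller classes of kernels, closer to \eqref{eq:DM} (Section \ref{sec:classes}).
\end{itemize}
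The idea that a prevalent perturbation can restore well-posedness is due to Galeati and Gubinelli \cite{GG}. Mean-field equations have been regularised by irregular paths \cite{HM} and by common noise \cite{CJ}. Our perturbation, in contrast, is independent of time and continuously differentiable, so the model remains in the class of \cite{BDM}. For the particles we use Sznitman's coupling \cite{Szn}, as in \cite{BCC,BDM}. We add to it exponential weights controlled by Khasminskii's argument \cite{Kha}. This is a familiar device for singular stochastic equations \cite{KR}; see \cite{HZZ} for kinetic systems with singular pairwise forces.

\subsection{Structure of the paper}
Section \ref{sec:results} contains the statements. The kinetic results are proved in Section \ref{sec:meso}, the particle results in Section \ref{sec:mf}, and those on smaller classes of kernels in Section \ref{sec:proofclasses}. Appendix \ref{app} lists the known results that we use.

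\section{Main results and strategy}\label{sec:results}

\subsection{Functional framework and notations}\label{sec:frame}
Put $\cZ=\Omega\times\S^{d-1}$ and, for a compact set $D\subset\Omega$, $\cZ_D=D\times\S^{d-1}$. Let $\cP_D$ be the set of probability measures on $\cZ_D$ and $\cP=\bigcup_D\cP_D$. We write $W_1,W_2$ for the Wasserstein distances and $|A|$ for the volume of a set $A$. Our hypotheses are as follows.
\begin{itemize}
\item[(H1)] $K$ belongs to the Banach space $\mathcal K$ of bounded Lipschitz maps $\R_+\times\cZ\times\cZ\to\R^d$.
\item[(H2)] The functions $\sigma$, $\nabla_\omega\sigma$ and $\nu$ of $(z,\mu)\in\cZ\times\cP$ are bounded and Lipschitz, with the distance $W_2$ on $\cP$, and $\sigma\ge\sigma_0>0$.
\end{itemize}
Hypothesis (H2) is assumed in \cite{BDM} for the mean-field limit. The friction may have either sign. We set $\Psi=0$ where $J=0$. With this convention, for $p,q\in\R^d$ and $q\ne0$,
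\begin{equation}\label{eq:dir}
\Big|\frac p{|p|}-\frac q{|q|}\Big|\le\frac{2|p-q|}{|q|}.
\end{equation}
A \emph{weak solution} of \eqref{eq:kin} on $[0,T]$ is a weakly continuous curve $(f_t)$ in some $\cP_D$ such that, for all $\phi\in C_c^\infty(\cZ)$,
\[
\langle f_t,\phi\rangle=\langle f_0,\phi\rangle+\int_0^t\big\langle f_s,\;c\,\omega\cdot\nabla_x\phi+\nabla_\omega\cdot(\sigma(\cdot,f_s)\nabla_\omega\phi)+\nu(\cdot,f_s)\Psi[f_s]\cdot\nabla_\omega\phi\big\rangle\,ds .
\]

A Borel subset $G$ of a Banach space is \emph{prevalent} \cite{HSY} if there is a random element $\xi$, with compactly supported law, such that for every $v$ in the space one has $v+\xi\in G$ almost surely. A property holds for \emph{almost every} element if it holds on a prevalent set. Prevalent sets are dense and stable under countable intersections. In finite dimension they are the Borel sets of full Lebesgue measure.

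\subsection{Kinetic point of view: strategy and results}
By \eqref{eq:dir}, the local Lipschitz constant of the alignment force is of order $1/|J|$. We let the flux vanish and ask only that it be small on small sets.

\begin{definition}
Let $\cU_{T,D}$ be the closed convex hull in $C(\cZ_D;\R^d)$ of the functions $z\mapsto K(t,z,z_*)$ and $z\mapsto K(t,z,z)$, for $t\le T$ and $z_*\in\cZ_D$. The kernel $K$ is \emph{non-flat} if for all $T$, $D$ and $\eps\in(0,1)$ there is $C_\eps$ such that, for all $u\in\cU_{T,D}$ and $\delta>0$,
\begin{align}
\sup_{x\in D}\ \big|\{\omega\in\S^{d-1}:|u(x,\omega)|\le\delta\}\big|&\le C_\eps\,\delta^{d-1-\eps},\tag{N1}\label{N1}\\
\sup_{\omega\in\S^{d-1}}\big|\{x\in D:|u(x,\omega)|\le\delta\}\big|&\le C_\eps\,\delta^{d-\eps}.\tag{N2}\label{N2}
\end{align}
\end{definition}

The set $\cU_{T,D}$ contains the flux of every $\mu\in\cP_D$. The functions $K(t,z,z)$ account for the contribution of an agent to its own flux.

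\begin{theorem}[Almost every kernel is non-flat]\label{th:generic}
There is a random field $a$, whose law has compact support in $C^1(\T^d;\R^d)$, with the following property. Put $\ba(z)=a(x)+a(\omega/4)$. For every $K\in\mathcal K$, almost surely, the kernel $K(t,z,z_*)+\lambda\ba(z)$ is non-flat for all $\lambda\ne0$. The non-flat kernels form a prevalent subset of $\mathcal K$.
\end{theorem}

\begin{remark}
The perturbation does not remove the singularity. If $k(0)>0$ and $K$ is uniformly close to the kernel \eqref{eq:DM}, then $0$ lies in the convex hull of the values of $K(t,z,\cdot)$, so some flux vanishes at any given point. A Lipschitz function with a zero cannot satisfy \eqref{N1} or \eqref{N2} with $\eps<0$ near that zero. The exponents $d-1$ and $d$ are therefore optimal.
\end{remark}

\begin{theorem}[Global Cauchy theory]\label{th:cauchy}
Assume {\rm(H1)}, {\rm(H2)} and that $K$ is non-flat. For every $f_0\in\cP$, equation \eqref{eq:kin} has a unique global weak solution. For $f_0,g_0\in\cP_{D_0}$ and $0<t\le T$, the corresponding solutions satisfy
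\[
\int\frac{f_t(dz)}{|J[f_t](t,z)|}\le Ct^{-3/4},\qquad W_2(f_t,g_t)\le C\,W_2(f_0,g_0),
\]
where $C$ depends only on $T$, $D_0$ and the coefficients. If $f_0\in L^p$ with $2\le p<\infty$, then $f\in L^\infty([0,T],L^p_{x,\omega})\cap L^2([0,T],L^2_xH^1_\omega)$.
\end{theorem}

In particular $f_t$ does not charge the zeros of its flux when $t>0$, so the convention $\Psi=0$ is never used by the solution.

\subsection{Microscopic point of view: strategy and results}
Given a flow of measures $(m_t)$, possibly random, consider the It\^o equation for $Z=(X,V)\in\cZ$
\begin{equation}\label{eq:sde}
\begin{cases}
dX_t=cV_t\,dt,\\
dV_t=\sqrt{2\sigma}\,\mathbf P_{V_t^\perp}dB_t+\big(\nabla_\omega\sigma-(d-1)\sigma V_t+\nu\,\mathbf P_{V_t^\perp}\Psi[m_t](t,Z_t)\big)dt ,
\end{cases}
\end{equation}
where $\sigma,\nabla_\omega\sigma,\nu$ are evaluated at $(Z_t,m_t)$ and $B$ is a Brownian motion in $\R^d$.

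The \emph{particle system} $(Z^1,\dots,Z^N)$ consists of $N$ copies of \eqref{eq:sde}, with independent Brownian motions $B^i$ and with $m_t=\mu^N_t:=\frac1N\sum_j\delta_{Z^j_t}$. The \emph{auxiliary process} $\bar Z^i$ solves \eqref{eq:sde} with $m_t=f_t$, with the same Brownian motion and initial value as $Z^i$.

The rate of convergence involves the sampling error of $\Sigma=(\sigma,\nabla_\omega\sigma,\nu)$. Let $D$ contain all positions that can be reached from the support of $f_0$ in time $T$ at speed $c$, and set
\[
\eps_N^4=\sup_{z\in\cZ_D,\ m\in\cP_D}\E\,\Big|\Sigma\Big(z,\frac1N\Big(\delta_z+\sum_{j=2}^N\delta_{\zeta_j}\Big)\Big)-\Sigma(z,m)\Big|^4,
\]
where the $\zeta_j$ are independent with law $m$. On a compact space empirical measures converge in $W_2$ uniformly in the law, so $\eps_N\to0$. If $\Sigma$ is a Lipschitz function of $z$ and of finitely many averages $\int\psi(z,z_*)\mu(dz_*)$ with $\psi$ bounded, then $\eps_N^2\le C/N$.

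\begin{theorem}[Singular particle system and propagation of chaos]\label{th:mf}
Assume {\rm(H1)}, {\rm(H2)} and that $K$ is non-flat.
\begin{itemize}
\item[(i)] For every $N$ and every initial configuration, the particle system has a pathwise unique global strong solution. Almost surely, $J[\mu^N_t](t,Z^i_t)\ne0$ for all $i$ and almost every $t$.
\item[(ii)] If the $Z^i_0$ are independent with law $f_0\in\cP$, then for every $T$ there is $C$, independent of $N$, such that
\begin{equation}\label{eq:rate}
\max_{i\le N}\ \E\sup_{t\le T}|Z^i_t-\bar Z^i_t|^2\le C\Big(\frac1N+\eps_N^2\Big).
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:all}
The proofs give two further results.
\begin{itemize}
\item Let $K\in\mathcal K$ be arbitrary. Let $f$ be a weak solution on $[0,T]$ whose flux is bounded from below on its support, as is the case for the local solutions of \cite{BDM}. Then $f$ is the only weak solution with its datum, and \eqref{eq:rate} holds for the weak solution of the singular particle system. Indeed, non-flatness serves only to control the process $\Theta$ of Lemma \ref{lem:coupling}, which is bounded in this case.
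\item Condition \eqref{N2} is used in Theorems \ref{th:cauchy} and \ref{th:mf} only when $d=2$. For $d\ge3$ the perturbation $\lambda a(\omega/4)$ suffices, and it preserves translation invariance.
\end{itemize}
\end{remark}

\subsection{Smaller classes of kernels}\label{sec:classes}
One may wish to keep the rule that the flux is a weighted mean of the orientations of the neighbours.

\begin{cor}[Scalar weights]\label{cor:weights}
Assume {\rm(H2)}. For almost every bounded Lipschitz function $k(t,z,z_*)$, the kernel $K=k\,\omega_*$ has the following property. For every $f_0\in\cP$ whose orientations are not confined to a hyperplane through the origin, in particular for every $f_0\in\cP$ with a density, \eqref{eq:kin} has a unique global weak solution, and \eqref{eq:rate} holds for the weak solution of the particle system.
\end{cor}

One may also wish the flux to be independent of the orientation $\omega$ of the observer, as in \eqref{eq:DM}. Then \eqref{N1} fails at every zero and another argument is needed. We say that $\mu$ has \emph{collinear momentum} if the vector measure $\int_{\S^{d-1}}\omega\,\mu(dx,d\omega)$ on $\Omega$ is a fixed vector times a signed measure.

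\begin{theorem}[Fluxes independent of the orientation]\label{th:x}
Let $\Omega=\T^d$, let $\sigma>0$ and $\nu$ be constants, and let $f_0$ be any probability density in $L^p$ with $p>2$.
\begin{itemize}
\item[(a)] Let $K\in\mathcal K$, for instance \eqref{eq:DM} with $k$ Lipschitz. Almost surely, for all $\lambda\ne0$, equation \eqref{eq:kin} with kernel $K+\lambda a(x)$ has a unique weak solution on $[0,T_*)$ with $T_*=\infty$.
\item[(b)] For almost every Lipschitz function $k(x,x_*)$, equation \eqref{eq:kin} with kernel $k(x,x_*)\omega_*$ has the following property. If the momentum of $f_0$ is not collinear, there is a unique weak solution on an interval $[0,T_*)$ with $T_*>0$. Either $T_*=\infty$, or $f_t$ converges as $t\to T_*$ to a measure with collinear momentum whose flux has a zero.
\end{itemize}
The exceptional sets do not depend on $f_0$. In both cases, if the particles start independently with law $f_0$, the sequence $\sqrt N\langle\mu^N_t-f_t,\varphi\rangle$ is tight for every $t<T_*$ and every Lipschitz $\varphi$.
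\end{theorem}

Finally, within the class $\mathcal K$, genericity of the kernel cannot be traded for genericity of the datum.

\begin{prop}\label{prop:bad}
Let $\sigma,\nu>0$ be constants. There is $t_2>0$ such that, for $K=\tanh(t-t_2)\,\omega_*$ and every $f_0\in\cP$, equation \eqref{eq:kin} has at least two global weak solutions. Moreover, the flux of every global weak solution vanishes identically on $[t_2-1,t_2]$.
\end{prop}

\section{The mesoscopic framework: flux and kinetic equation}\label{sec:meso}

\subsection{Sublevel sets of the flux}
Fix $\chi\in C_c^\infty((-1,1)^d)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]^d$. Define
\begin{equation}\label{eq:a}
a(y)=\sum_{j\ge1}\frac{2^{-j}}{j^2}\sum_{k\in\mathbb Z^d}\xi_{j,k}\,\chi(2^jy-k).
\end{equation}
Here $\xi_{j,k}$ depends on $k$ only modulo $2^j$, and otherwise these vectors are independent and uniform in the unit ball of $\R^d$. The $j$-th term is $O(j^{-2})$ in $C^1(\T^d)$, so $a$ takes its values in a compact subset of that space.

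\begin{lemma}\label{lem:sard}
Let $M\subset\R^d$ be either a coordinate cube of side $1/2$, with $n=d$, or the sphere $\frac14\S^{d-1}$, with $n=d-1$. Let $\cG$ be a family of maps $M\to\R^d$ which are bounded by $L$ and $L$-Lipschitz. Assume that for small $\delta$ it has a $\delta$-net $\cG_\delta\subset\cG$, for the uniform norm, with at most $\delta^{-L}$ elements. Then almost surely, for every $\eps\in(0,1)$ there is $C_\eps$ such that
\[
\mathcal V(\delta):=\sup_{u\in\overline{\operatorname{conv}}\,\cG}\big|\{y\in M:|a(y)+u(y)|\le\delta\}\big|\le C_\eps\delta^{n-\eps}\qquad\text{for all }\delta>0 .
\]
\end{lemma}

A union bound over a $\delta$-net of the convex hull would lose a power of $\delta$. We avoid this loss by approximating only the oscillations of $u$ on small cells. Step 1 below is the moment method for local times \cite{GH}, and Step 2 is Maurey's sampling argument \cite{Pis}.

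\begin{proof}[Proof of Lemma \ref{lem:sard}]
Throughout, $\delta$ is small and $\ell=\log(1/\delta)$. We use that $|M\cap B(y,r)|$ is comparable to $r^n$ for $y\in M$ and $r\le1$.

\smallskip
\textbf{Step 1: One function.} Let $v$ be a deterministic Borel map from a Borel set $M'\subset M$ to $\R^d$, and let $Y=|\{y\in M':|a(y)+v(y)|\le\delta\}|$. We claim that
\begin{equation}\label{eq:tail}
\P(Y>2\gamma s)\le2e^{-s}\quad\text{for all }s>0,\qquad\text{where }\gamma=C\delta^n\ell^{2d+1}.
\end{equation}
Take distinct points $y_1,\dots,y_q\in M'$ and put $r=\min(1,\min_{i<q}|y_q-y_i|)$. Let $j$ be the least integer with $2^j\ge2\sqrt d/r$, and choose $k$ with $|2^jy_q-k|_\infty\le\frac12$. The vector $\xi_{j,k}$ enters $a(y_q)$ with coefficient $2^{-j}j^{-2}$. It does not enter $a(y_i)$ for $i<q$, because the Euclidean and periodic distances agree on $M$. Given all the other vectors, the probability that $|a(y_q)+v(y_q)|\le\delta$ is therefore at most
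\[
G(r)=\min\big(1,\ C(\delta/r)^d\log^{2d}(2/r)\big).
\]
Now integrate in $y_q$, bounding $G(r)$ by $G(1)+\sum_{i<q}G(\min(1,|y_q-y_i|))$. The ball of radius $\delta$ around $y_i$ contributes at most $C\delta^n$. Since $n\le d$, each of the $O(\ell)$ dyadic shells outside it contributes at most $C\delta^n\ell^{2d}$. So the integral is at most $q\gamma$. By Fubini's theorem $\E Y^q\le q\gamma\,\E Y^{q-1}$. Hence $\E Y^q\le q!\,\gamma^q$ and $\E e^{Y/(2\gamma)}\le2$, which gives \eqref{eq:tail}.

\smallskip
\textbf{Step 2: Approximation up to a constant on each cell.} Fix $\eta\in(0,1)$ and put $R=\delta^{1-\eta}$ and $m=\lceil\delta^{-3\eta}\rceil$. A grid of side $R$ divides $M$ into cells $Q$. Choose a point $y_Q$ in each cell.

Any $u\in\overline{\operatorname{conv}}\,\cG$ is within $2\delta$ of a convex combination $u'$ of elements of $\cG_\delta$. Draw $m$ elements independently according to the weights of this combination, and let $\bar g$ be their average. For $y\in Q$, the vector $\bar g(y)-\bar g(y_Q)$ is an average of $m$ independent vectors of size $O(R)$. By Hoeffding's inequality it is within $\delta$ of its mean $u'(y)-u'(y_Q)$, except with probability
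\[
2d\exp\big(-m\delta^2/(CR^2)\big)\le2d\exp\big(-\delta^{-\eta}/C\big).
\]
Take a $\delta$-net in each cell, which makes $O(\delta^{-d})$ points in all. Some draw is accurate at all these points. By the Lipschitz bound, there are then uniformly bounded vectors $b_Q\in\delta\mathbb Z^d$ such that
\begin{equation}\label{eq:approx}
|u-\bar g-b_Q|\le C_1\delta\quad\text{on each cell }Q .
\end{equation}

\smallskip
\textbf{Step 3: Union bound.} A \emph{pattern of size $p\ge1$} consists of an average $\bar g$ of $m$ elements of $\cG_\delta$, a set of $p$ cells, and a vector $b_Q$ as above for each of these cells. It defines the function $v=\bar g+b_Q$ on their union. There are at most $\exp(C_2\ell(m+p))$ such patterns. Apply \eqref{eq:tail} to each of them, with $(C_1+1)\delta$ in place of $\delta$ and $s=(C_2+1)\ell(m+p)$. The probability that some pattern violates the bound is at most $\sum_p2e^{-\ell(m+p)}\le C\delta$.

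By the Borel--Cantelli lemma and \eqref{eq:approx}, almost surely, for all small dyadic $\delta$ and all $u$,
\begin{equation}\label{eq:union}
|\{|a+u|\le\delta\}|\le C\delta^n\ell^{2d+2}\big(\delta^{-3\eta}+p(u)\big),
\end{equation}
where $p(u)$ is the number of cells that meet $\{|a+u|\le\delta\}$.

\smallskip
\textbf{Step 4: Comparison of scales.} In each of these cells choose a point where $|a+u|\le\delta$. The balls of radius $R$ around these points have bounded overlap, and $|a+u|\le C_3R$ on them. Thus $p(u)\le CR^{-n}\mathcal V(C_3R)$. Let
\[
\kappa=\limsup_{\delta\to0}\frac{\log^+(\delta^{-n}\mathcal V(\delta))}{\log(1/\delta)}\in[0,n].
\]
Since $\mathcal V$ is monotone, the upper limit can be taken along dyadic $\delta$. Then \eqref{eq:union} gives $\kappa\le\max(3\eta,(1-\eta)\kappa)$, so $\kappa\le3\eta$. Letting $\eta\to0$ along a sequence, we find $\kappa=0$ almost surely.
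\end{proof}

\begin{proof}[Proof of Theorem \ref{th:generic}]
Fix $K$, $T$, an integer $n_0$, and a finite union $D$ of coordinate cubes of side $1/2$. Consider the functions $b+Ag$, where $g$ is one of the generators of $\cU_{T,D}$, $A$ is a $d\times d$ matrix, $b\in\R^d$, and $\|A\|,|b|\le n_0$. Regard them either as functions of $\omega$ with $x$ as a parameter, or as functions of $x$ with $\omega$ as a parameter. In both cases they depend in a Lipschitz way on a bounded finite-dimensional parameter, so Lemma \ref{lem:sard} applies. Taking countably many choices of $(T,D,n_0)$, we obtain almost surely:
\begin{equation}\label{eq:matrix}
\begin{gathered}
a(\omega/4)+b+Au\ \text{ satisfies \eqref{N1}},\qquad a(x)+b+Au\ \text{ satisfies \eqref{N2}},\\
\text{uniformly for }u\in\cU_{T,D}\text{ and for }A,b\text{ in bounded sets.}
\end{gathered}
\end{equation}
Take $A=\lambda^{-1}\mathrm{Id}$, with $b=a(x)$ in the first statement and $b=a(\omega/4)$ in the second. This shows that $K+\lambda\ba$ is non-flat.

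It remains to check that non-flat kernels form a Borel set. The conditions are unchanged if $\{|u|\le\delta\}$ is replaced by $\{|u|<\delta\}$. For fixed $T,D,\eps,C_\eps$ they then define a closed subset of $\mathcal K$, by Fatou's lemma. Countably many values of these parameters suffice.
\end{proof}

\subsection{Time spent near the zeros of the flux}
We treat one agent and $N$ agents together. In this subsection constants may depend on $N$. Fix $T$, $D$, $L$ and let $\bZ=(Z^1,\dots,Z^N)$ be a process in $\cZ_D^N$, adapted to a filtration $(\cF_t)$, with
\begin{equation}\label{eq:lin}
dX^i=cV^i dt,\qquad dV^i=\sqrt{2s_i(t,\bZ)}\,\mathbf P_{(V^i)^\perp}dB^i-(d-1)s_i(t,\bZ)V^idt+b^i_t\,dt .
\end{equation}
The drifts $b^i$ are progressively measurable, tangent to the sphere and bounded by $L$. The functions $s_i$ take values in $[\sigma_0,L]$ and satisfy
\[
|s_i(t,\mathbf z)-s_i(t',\mathbf z')|\le L\big(|t-t'|^{1/2}+|\mathbf z-\mathbf z'|\big).
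\]
We call $F:\cZ^N\to\R^d$ \emph{admissible} if it is $L$-Lipschitz and if $F(\cdot,z_2,\dots,z_N)$ satisfies \eqref{N1} and \eqref{N2} for all $z_2,\dots,z_N\in\cZ_D$, with constants $C_\eps$ fixed once and for all.

\begin{prop}\label{prop:kato}
Let $(F_t)_{t\le T}$ be a measurable family of admissible functions. For $0\le s<t\le T$ and all $\Lambda>0$,
\[
\E\Big[\frac1{|F_t(\bZ_t)|}\,\Big|\,\cF_s\Big]\le\frac C{(t-s)^{3/4}},\qquad \E\Big[\exp\Big(\int_0^T\frac{\Lambda\,dt}{|F_t(\bZ_t)|}\Big)\,\Big|\,\cF_0\Big]\le C_\Lambda .
\]
\end{prop}

We need two lemmas. The first uses only the noise in the orientation.

\begin{lemma}\label{lem:small}
If $F$ is admissible and $0<\beta<d-1$, then
\[
\P\big(|F(\bZ_t)|\le\delta\mid\cF_s\big)\le C_\beta\big(\delta\,(t-s)^{-2/3}\big)^\beta .
\]
\end{lemma}

\begin{proof}
Put $p(\delta,r)=\P(|F(\bZ_r)|\le\delta\mid\cF_s)$. Choose $\eps\in(0,1)$ with $2(d+1)\eps<d-1-\beta$, and set $\rho=\delta^{3/4}$ and $h=\delta^{3/2+\eps}$. For $r-h\ge s$, freeze the coefficients at time $r-h$:
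\[
G^i=\sqrt{2s_i(r-h,\bZ_{r-h})}\,\mathbf P_{(V^i_{r-h})^\perp}(B^i_r-B^i_{r-h}),\qquad \tilde Z^i=\Big(X^i_{r-h},\frac{V^i_{r-h}+G^i}{|V^i_{r-h}+G^i|}\Big).
\]
Conditionally on $\cF_{r-h}$ and in every $L^q$ with $q<\infty$, the Burkholder--Davis--Gundy inequality gives $G^i=O(h^{1/2})$ and $\bZ_r-\bZ_{r-h}=O(h^{1/2})$. The diffusion coefficients therefore vary by $O(h^{1/2})$ during the step, and the same inequality gives $\bZ_r-\tilde\bZ=O(h)$. Hence, if $\delta\le\delta_0$ with $\delta_0\le1/16$ small enough, we have with conditional probability at least $1-\delta^d$
\[
|\bZ_r-\tilde\bZ|\le\delta,\qquad|\bZ_r-\bZ_{r-h}|\le\rho/(2L),\qquad|G^1|\le1 .
\]
On this event, $|F(\bZ_r)|\le\delta$ implies both $|F(\bZ_{r-h})|\le\rho$ and $|F(\tilde\bZ)|\le(1+L)\delta$.

Given $\cF_{r-h}$ and $G^2,\dots,G^N$, the orientation of $\tilde Z^1$ has density at most $Ch^{-(d-1)/2}$ on the event $|G^1|\le1$. By \eqref{N1}, the conditional probability that $|G^1|\le1$ and $|F(\tilde\bZ)|\le(1+L)\delta$ is at most
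\[
Ch^{-(d-1)/2}\delta^{d-1-\eps}=C\delta^{(d-1)/4-(d+1)\eps/2}\le\tfrac12(\delta/\rho)^\beta,
\]
after reducing $\delta_0$. Therefore
\[
\delta^{-\beta}p(\delta,r)\le\tfrac12\,\rho^{-\beta}p(\rho,r-h)+1 .
\]
Iterate this inequality, starting from $(\delta,t)$, until the level exceeds $\delta_*=\min(\delta_0,((t-s)/2)^{2/3})$. The level at least doubles at each step, so the total time used is at most $2\delta_*^{3/2}\le t-s$. We obtain $\delta^{-\beta}p(\delta,t)\le\delta_*^{-\beta}+2$.
\end{proof}

In dimension two this falls just short of the integrability of $1/|F|$. The missing power comes from the spreading of the positions.

\begin{lemma}\label{lem:dens}
Let $d=2$. There are $C,\kappa>0$ such that $\P(\bZ_t\in A\mid\cF_s)\le C(t-s)^{-\kappa}|A|^{7/8}$ for every Borel set $A\subset\cZ_D^N$.
\end{lemma}

\begin{proof}
By conditioning we may take $s=0$, $t\le1$ and a deterministic starting point. The positions stay in a bounded set, so we may replace $\R^2$ by a large torus.

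\smallskip
\textbf{Step 1: Smooth coefficients in divergence form.} Suppose that the $s_i$ are smooth and $b^i=\nabla_{\omega_i}s_i$. Write $\omega_i=(\cos\theta_i,\sin\theta_i)$. The Fokker--Planck equation is
\[
Y_0g=\sum_i\partial_{\theta_i}(s_i\partial_{\theta_i}g),\qquad Y_0=\partial_t+c\sum_i\omega_i\cdot\nabla_{x_i}.
\]
It contracts every $L^q$ norm, and $2\sigma_0\int_0^t\|\nabla_\theta g\|_2^2\le\|g_0\|_2^2$. The first two brackets of $Y_0$ with $\partial_{\theta_i}$ span the directions of $x_i$, so H\"ormander's inequality \eqref{eq:hor} is available.

Apply it to $g$ multiplied by a cut-off in time, supported in $(0,t)$ and equal to $1$ on $[t/3,2t/3]$. By the energy estimate, the right-hand side is at most $Ct^{-1}\|g_0\|_2$. By the Sobolev embedding and the monotonicity of the $L^q$ norm, there is $q>2$ with
\[
\|g_t\|_q\le Ct^{-2}\|g_0\|_2 .
\]

We extrapolate as in \cite{Cou}. Let $\alpha\in(0,1)$ be such that $\|g\|_2\le\|g\|_1^\alpha\|g\|_q^{1-\alpha}$, and let $g_0$ be smooth with $\|g_0\|_1=1$. Starting from time $t/2$ we get $\|g_t\|_2\le(Ct^{-2}\|g_{t/2}\|_2)^{1-\alpha}$. With $k=2(1-\alpha)/\alpha$, the finite number $S=\sup_{t}t^k\|g_t\|_2$ thus satisfies $S\le CS^{1-\alpha}$. So the evolution maps $L^1$ to $L^2$ with norm at most $Ct^{-k}$.

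The adjoint evolution has the same form. Hence the evolution maps $L^1$ to $L^\infty$ with norm at most $Ct^{-2k}$. By continuity of the law in the starting point, $\P(\bZ_t\in A)\le Ct^{-2k}|A|$. The constant depends on the $s_i$ only through $\sigma_0$ and $L$.

\smallskip
\textbf{Step 2: General case.} Let $\vartheta=(7/8)^{1/2}$. By \eqref{eq:gir}, $\P(\bZ_t\in A)\le Ct^{-2k}|A|^\vartheta$ when the $s_i$ are smooth and $b^i=0$. For $b^i=0$, equation \eqref{eq:lin} has Lipschitz coefficients and its solution is stable under mollification of the $s_i$. The bound therefore extends to general $s_i$, first for open sets $A$ and then for Borel sets by outer regularity. A second use of \eqref{eq:gir} restores the drifts.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:kato}]
We claim that for some $\gamma>0$ and all $\delta\le1$,
\[
\P\big(|F_t(\bZ_t)|\le\delta\mid\cF_s\big)\le C(t-s)^{-3/4}\delta^{1+\gamma}.
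\]
For $d\ge3$ this is Lemma \ref{lem:small} with $\beta=9/8$. For $d=2$, the set $\{|F_t|\le\delta\}\cap\cZ_D^N$ has volume at most $C\delta^{12/7}$ by \eqref{N2}, so Lemma \ref{lem:dens} gives the bound $C(t-s)^{-\kappa}\delta^{3/2}$. Take the geometric mean of this bound and that of Lemma \ref{lem:small}, with weights $\alpha\in(0,1)$ and $1-\alpha$. The claim follows by choosing first $\alpha$ with $\kappa\alpha\le1/12$, and then $\beta<1$ with $\beta(1-\alpha)+3\alpha/2>1$.

Integrating the claim against $\delta^{-2}d\delta$ gives the first estimate. By successive conditioning,
\[
\E\Big[\Big(\int_s^{s+\tau}\frac{dt}{|F_t(\bZ_t)|}\Big)^q\,\Big|\,\cF_s\Big]\le q!\,(C\tau^{1/4})^q\qquad(q\in\mathbb N).
\]
If $\Lambda C\tau^{1/4}\le1/2$, the conditional exponential moment over an interval of length $\tau$ is therefore at most $2$. Covering $[0,T]$ by such intervals gives the second estimate.
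\end{proof}

\subsection{The global nonlinear Cauchy theory}
Write $\Gamma(t,z,\mu)=(\Sigma(z,\mu),J[\mu](t,z))$. This map is bounded and Lipschitz in $(z,\mu)$. On the torus, positions are lifted to $\R^d$ when differences are taken, with the initial difference chosen as short as possible.

\begin{lemma}\label{lem:coupling}
Let $Z$ and $\bar Z$ solve \eqref{eq:sde} with the same Brownian motion, bounded initial values, and adapted flows $m$ and $\bar m$. Put
\[
\Delta=Z-\bar Z,\quad\Theta_t=1+\frac1{|J[\bar m_t](t,\bar Z_t)|},\quad e_t=|\Gamma(t,\bar Z_t,m_t)-\Gamma(t,\bar Z_t,\bar m_t)|,
\]
and assume $\int_0^T\Theta_tdt<\infty$ almost surely. There are a martingale $M$ and a constant $\Lambda$, depending only on the coefficients, such that
\begin{equation}\label{eq:ito}
d|\Delta_t|^4\le\Lambda\Theta_t\big(|\Delta_t|^4+e_t^4\big)dt+dM_t .
\end{equation}
Consequently, with $w_t=\exp(-\Lambda\int_0^t\Theta_sds)$,
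\begin{equation}\label{eq:weighted}
d\big(w_t|\Delta_t|^4\big)\le\Lambda w_t\Theta_t\,e_t^4\,dt+w_t\,dM_t .
\end{equation}
\end{lemma}

\begin{proof}
The diffusion coefficients differ by at most $C(|\Delta|+e)$. By \eqref{eq:dir}, the drifts differ by at most $C\Theta(|\Delta|+e)$. Apply It\^o's formula and Young's inequality. The stochastic integral has a bounded integrand.
\end{proof}

The singular factor $\Theta$ involves only one of the two processes. This will be important in the mean-field limit.

\begin{proof}[Proof of Theorem \ref{th:cauchy}]
Fix $T$ and let $D$ be the closed $cT$-neighbourhood of $D_0$. The coefficients of \eqref{eq:sde} are bounded. So there is $L_0$ such that the laws of any solution starting in $\cZ_{D_0}$ form an element of the complete metric space
\[
\cX=\big\{m\in C([0,T],\cP_D):\ W_2(m_t,m_s)\le L_0|t-s|^{1/2}\big\}.
\]

\textbf{Step 1: Frozen flow.} Let $m\in\cX$. Equation \eqref{eq:sde} has a weak solution by Appendix \ref{app:gir}. It is of the form \eqref{eq:lin} with $N=1$, and $F_t=J[m_t](t,\cdot)$ is admissible. Hence Proposition \ref{prop:kato} applies, uniformly in $m$. Inequality \eqref{eq:weighted} with $e=0$ gives pathwise uniqueness, and the solution is strong by the Yamada--Watanabe theorem. Let $\Phi(m)\in\cX$ be its flow of laws when the initial law is $f_0$.

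\smallskip
\textbf{Step 2: Fixed point.} Let $m,\bar m\in\cX$, so that $e_t\le CW_2(m_t,\bar m_t)$. By the Cauchy--Schwarz inequality, \eqref{eq:weighted} and Proposition \ref{prop:kato},
\[
\E\big[|\Delta_t|^2\mid\cF_0\big]^2\le\E\big[w_t^{-1}\mid\cF_0\big]\,\E\big[w_t|\Delta_t|^4\mid\cF_0\big]\le C|\Delta_0|^4+C\int_0^t\frac{W_2(m_s,\bar m_s)^4}{s^{3/4}}\,ds .
\]
Taking square roots and then expectations, we obtain
\begin{equation}\label{eq:contr}
W_2(\law Z_t,\law\bar Z_t)^4\le C\big(\E|\Delta_0|^2\big)^2+C\int_0^t\frac{W_2(m_s,\bar m_s)^4}{s^{3/4}}\,ds .
\end{equation}
With $\Delta_0=0$, this shows that some iterate of $\Phi$ is a contraction. So $\Phi$ has a unique fixed point $f$, which is a weak solution by It\^o's formula. Conversely, by the superposition principle (Appendix \ref{app:sup}), every weak solution is a fixed point of $\Phi$. This proves existence and uniqueness on $[0,T]$ for every $T$.

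The bound on $\int|J[f_t]|^{-1}df_t$ is Proposition \ref{prop:kato}. The stability estimate follows from \eqref{eq:contr}, an optimal coupling of the data, and Gr\"onwall's lemma.

\smallskip
\textbf{Step 3: Lebesgue bounds.} Freeze the coefficients at $f$ and mollify them. For the resulting linear equations, integration by parts and Young's inequality give
\[
\frac d{dt}\|g\|_p^p+\frac{p(p-1)\sigma_0}2\int g^{p-2}|\nabla_\omega g|^2\le C_p\|g\|_p^p ,
\]
uniformly in the mollification. The same holds with $2$ in place of $p$. A weak limit solves the frozen equation, so it equals $f$ by the superposition principle and Step 1.
\end{proof}

\section{Mean-field limit: proof of Theorem \ref{th:mf}}\label{sec:mf}

\subsection{Well-posedness of the singular particle system}
By Appendix \ref{app:gir}, the particle system has a weak solution, unique in law. It is of the form \eqref{eq:lin}. As a function of $z_1$, the flux
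\[
F_t(z_1,\dots,z_N)=\frac1NK(t,z_1,z_1)+\frac1N\sum_{j\ge2}K(t,z_1,z_j)
\]
belongs to $\cU_{T,D}$, so it is admissible. By Proposition \ref{prop:kato} and relabelling, $|J[\mu^N_t](t,Z^i_t)|^{-1}$ is almost surely integrable in time for every $i$.

Take two solutions with the same noise and initial values. Apply \eqref{eq:ito} to each agent, with $e^i\le C\max_j|\Delta^j|$. The sum $U=\sum_i|\Delta^i|^4$ satisfies $dU\le C(\sum_i\Theta^i)U\,dt+dM$. So $U_t\exp(-C\int_0^t\sum_i\Theta^i)$ is a non-negative supermartingale starting from $0$, and $U=0$. The Yamada--Watanabe theorem completes the proof of (i).

\subsection{Propagation of chaos}
The following argument needs only a weak solution of the particle system. The auxiliary processes $\bar Z^i$ are strong solutions, so they can be built on the same probability space and are independent. The pairs $(Z^i,\bar Z^i)$ are exchangeable by uniqueness in law.

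Let $\bar\mu^N$ be the empirical measure of the $\bar Z^i$. Let $\Delta^i,\Theta^i,e^i,w^i$ be as in Lemma \ref{lem:coupling}, with $m=\mu^N$ and $\bar m=f$. The weight $w^i$ depends only on $\bar Z^i$, and $1/w^i_T$ has moments of all orders by Proposition \ref{prop:kato}. Set
\[
Y^i=w^i|\Delta^i|^4,\quad g^i=\Lambda w^i\Theta^i,\quad Y=\frac1N\sum_iY^i,\quad g=\frac1N\sum_ig^i,\quad S=\frac1N\sum_i\frac1{w^i},
\]
and $r_N=N^{-1}+\eps_N^2$. Since $g^i=-dw^i/dt$, we have $\int_0^Tg^i\,dt\le1$.

\smallskip
\textbf{Step 1: Stopping.} The process $S$ is continuous and increasing. Let $S_*=\E S_T+1$, which does not depend on $N$, and let $\tau=T\wedge\inf\{t:S_t\ge S_*\}$. By independence and Chebyshev's inequality,
\begin{equation}\label{eq:stop}
\P(\tau<T)\le C/N .
\end{equation}
For $t\le\tau$, the Cauchy--Schwarz inequality gives
\[
W_2(\mu^N_t,\bar\mu^N_t)^4\le\Big(\frac1N\sum_i|\Delta^i_t|^2\Big)^2\le S_*Y_t .
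\]

\textbf{Step 2: Sampling error.} Put $\eta^i_t=|\Gamma(t,\bar Z^i_t,\bar\mu^N_t)-\Gamma(t,\bar Z^i_t,f_t)|$. Given the path of $\bar Z^i$, the other $\bar Z^j_t$ are independent with law $f_t$. The definition of $\eps_N$, and the fourth moment bound for averages of bounded independent vectors, give $\E[(\eta^i_t)^4\mid\bar Z^i]\le Cr_N^2$. Hence
\begin{equation}\label{eq:samp}
\E\int_0^Tg^i(\eta^i)^4dt\le Cr_N^2 .
\end{equation}

\textbf{Step 3: The average.} We have $e^i\le CW_2(\mu^N,\bar\mu^N)+\eta^i$. So on $[0,\tau]$, inequality \eqref{eq:weighted} becomes
\begin{equation}\label{eq:Yi}
dY^i\le dH^i+dM^i,\qquad H^i_t=C_1\int_0^tg^i\big(Y+(\eta^i)^4\big)ds,
\end{equation}
where $M^i$ is a martingale. Average over $i$ and multiply by $\exp(-(C_1+1)\int_0^tg)$, which lies between $e^{-C_1-1}$ and $1$. Taking expectations at time $\tau$ and using \eqref{eq:samp}, we get $\E\int_0^\tau gY\,dt\le Cr_N^2$. By exchangeability, $\E H^i_\tau\le Cr_N^2$ for each $i$.

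\smallskip
\textbf{Step 4: One agent.} Stop \eqref{eq:Yi} when $Y^i$ reaches a level $y$. As in Lenglart's inequality, this gives $\P(\sup_{t\le\tau}Y^i_t\ge y)\le Cr_N^2/y$, and therefore $\E\sup_{t\le\tau}(Y^i_t)^{3/4}\le Cr_N^{3/2}$. By H\"older's inequality,
\[
\E\sup_{t\le\tau}|\Delta^i_t|^2\le\Big(\E(w^i_T)^{-3/2}\Big)^{1/3}\Big(\E\sup_{t\le\tau}(Y^i_t)^{3/4}\Big)^{2/3}\le Cr_N .
\]
On the event $\tau<T$ we use $|\Delta^i|\le2+2cT$ and \eqref{eq:stop}. This proves \eqref{eq:rate}. \qed

\section{Smaller classes of kernels: proofs of the results in Section \ref{sec:classes}}\label{sec:proofclasses}

The good sets of weights below are defined by countably many sublevel bounds. They are Borel for the reason given in the proof of Theorem \ref{th:generic}.

\subsection{Scalar weights}
Put $\Pi[\mu]=\int\omega\otimes\omega\,d\mu$. For a unit vector $e$ and a solution of \eqref{eq:sde}, let $q(t)=\E(e\cdot V_t)^2$. Since $\Delta_\omega(e\cdot\omega)^2=2-2d(e\cdot\omega)^2$, we have $q'\ge2\sigma_0-C\sqrt q$. Hence there is $\theta_0>0$, independent of the kernel, such that
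\begin{equation}\label{eq:Pi}
q(t)\ge\min\big(q(0)+\sigma_0t,\ \theta_0\big).
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:weights}]
Perturb a given weight $k$ to $k+\ba(z)\cdot\omega_*$. The flux $J[\mu]$ becomes $J[\mu]+\Pi[\mu]\ba$. If $\Pi[\mu]\ge\theta\,\mathrm{Id}$ with $\theta>0$, its norm is at least $\theta\,|\ba+\Pi[\mu]^{-1}J[\mu]|$. By \eqref{eq:matrix}, almost surely and for every $\theta$, it satisfies \eqref{N1} and \eqref{N2} uniformly over such $\mu\in\cP_D$.

Our assumption on $f_0$ means that $\Pi[f_0]$ is positive definite. By \eqref{eq:Pi}, for some $\theta>0$ the map $\Phi$ takes its values in the closed subset of $\cX$ where $\Pi[m_t]\ge\theta\,\mathrm{Id}$ for all $t$. The fixed point argument and the proof of \eqref{eq:rate} use non-flatness only for the fluxes of such flows.
\end{proof}

\subsection{Fluxes independent of the orientation}

\begin{proof}[Proof of Theorem \ref{th:x}]
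Call $(t,\mu)\in\R_+\times\cP$ \emph{regular} if it has a neighbourhood such that, for every $\eps\in(0,1)$, uniformly for $(t',\mu')$ in this neighbourhood,
\begin{equation}\label{eq:reg}
\big|\{z\in\cZ:|J[\mu'](t',z)|\le\delta\}\big|\le C_\eps\delta^{2-\eps}.
\end{equation}
A pair whose flux has no zero is regular.

\smallskip
\textbf{Step 1: Regular pairs.} In case (a) every pair is regular by \eqref{eq:matrix}.

In case (b), let $a_1,a_2,\dots$ be independent copies of the field \eqref{eq:a} in dimension two, viewed as functions of $(x_1,x_2)$. Take a dense sequence of non-zero smooth maps in $C(\T^d;\R^2)$ and rescale it to a sequence $(\beta_l)$ with $\sum_l\|\beta_l\|_{C^1}<\infty$. Perturb $k$ to $k+\sum_la_l(x)\cdot\beta_l(x_*)$. For each $l$ the new flux is
\[
u_l[\mu]+B_l[\mu]\,a_l(x),\qquad B_l[\mu]=\int\omega_*\otimes\beta_l(x_*)\,\mu(dz_*),
\]
where $u_l[\mu]$ is the flux of a Lipschitz kernel independent of $a_l$.

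Condition on the other fields and apply Lemma \ref{lem:sard} in dimension two, with $x_3,\dots,x_d$ among the parameters. Almost surely, for all $l$, the functions $a_l+Au_l[\mu]$ satisfy the bound \eqref{eq:reg}, uniformly in $\mu$ and for $2\times d$ matrices $A$ in bounded sets. If the momentum of $\mu$ is not collinear, some $B_l[\mu]$ has rank two. Then $B_l[\mu']$ has a bounded left inverse $A$ for $\mu'$ near $\mu$, so $(t,\mu)$ is regular.

\smallskip
\textbf{Step 2: Two linear estimates.} Fix $T$ and $\vartheta\in(\frac12,1-\frac1p)$. Consider one agent with initial law $f_0$ and any alignment drift bounded by $|\nu|$. The evolution without this drift contracts $L^p$. So \eqref{eq:gir} gives $\P(Z_t\in A)\le C|A|^\vartheta$ for $t\le T$. Since $2\vartheta>1$, there is $q>1$ such that
\begin{equation}\label{eq:Lq}
\E\,|u(Z_t)|^{-q}\le C\quad\text{for every }u\text{ satisfying the bound \eqref{eq:reg}.}
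\end{equation}
This also applies to each agent of the particle system, uniformly in $N$.

Next let $b(s,z)$ be a smooth tangent drift bounded by $|\nu|$. Let $(\phi_s)_{s\le t}$ solve the backward Kolmogorov equation with this drift and a Lipschitz final value $\phi_t=\varphi$. With the semigroup $P_t$ of Appendix \ref{app:ks},
\[
\phi_s=P_{t-s}\varphi+\int_s^tP_{r-s}(b_r\cdot\nabla_\omega\phi_r)\,dr .
\]
By \eqref{eq:ks} and the singular Gr\"onwall lemma, uniformly in $b$,
\begin{equation}\label{eq:grad}
\|\nabla_\omega\phi_s\|_\infty\le C\min\big(\Lip\varphi,\ (t-s)^{-1/2}\|\varphi\|_\infty\big).
\end{equation}

\textbf{Step 3: Cauchy theory.} Let $Z,\bar Z$ solve \eqref{eq:sde} with initial law $f_0$ and continuous deterministic flows $m,\bar m$. Let $b,\bar b$ be their alignment drifts. Assume that all pairs $(s,\bar m_s)$ are regular; the constants in \eqref{eq:reg} are then uniform, by compactness.

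Take smooth tangent drifts $\bar b^n\to\bar b$ almost everywhere, bounded by $|\nu|$, with backward solutions $\phi^n$. It\^o's formula gives
\[
\E\varphi(Z_t)=\langle f_0,\phi^n_0\rangle+\E\int_0^t\big((b-\bar b^n)\cdot\nabla_\omega\phi^n\big)(s,Z_s)\,ds,
\]
and likewise for $\bar Z$. Subtract the two identities and let $n\to\infty$, which is allowed because the laws are absolutely continuous. By \eqref{eq:grad}, \eqref{eq:dir} and \eqref{eq:Lq},
\begin{equation}\label{eq:W1}
W_1(\law Z_t,\law\bar Z_t)\le C\int_0^t\E|b-\bar b|(s,Z_s)\,ds\le C\int_0^tW_1(m_s,\bar m_s)\,ds .
\end{equation}
By the superposition principle, a weak solution made of regular pairs is therefore the only weak solution with its datum.

Suppose that such a solution is known on $[0,t_0]$, where $t_0=0$ is allowed. Consider its continuous extensions to $[0,t_0+h]$ which stay within $W_1$-distance $L_0\sqrt h$ of $f_{t_0}$ after time $t_0$. For small $h$ they satisfy \eqref{eq:reg} uniformly. The map $\Phi$ preserves this set, and one of its iterates is a contraction by \eqref{eq:W1}. So the solution extends.

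Let $T_*$ be the maximal time obtained in this way. If $T_*<\infty$, then $f_t$ has a limit $f_{T_*}$ by H\"older continuity, and $(T_*,f_{T_*})$ cannot be regular. With Step 1, this proves (a) and (b).

\smallskip
\textbf{Step 4: Mean-field limit.} Let $t\le T<T_*$ and $\bar m=f$. Put
\[
R_s=\sup_z|J[\mu^N_s]-J[f_s]|(s,z),\qquad g_s=\frac1N\sum_i\frac1{|J[f_s](s,Z^i_s)|}.
\]
By \eqref{eq:Lq}, $\|g_s\|_{L^q}\le C$. For $\varphi$ in a bounded set of Lipschitz functions, It\^o's formula and \eqref{eq:dir} give
\begin{equation}\label{eq:dual}
|\langle\mu^N_t-f_t,\varphi\rangle|\le|M^n(\varphi)|+C\int_0^tg_sR_s\,ds+C\int_0^t\langle\mu^N_s+f_s,|\bar b-\bar b^n|\rangle\,ds,
\end{equation}
where
\[
M^n(\varphi)=\langle\mu^N_0-f_0,\phi^n_0\rangle+\frac{\sqrt{2\sigma}}N\sum_i\int_0^t\nabla_\omega\phi^n_s(Z^i_s)\cdot dB^i_s .
\]
The last term of \eqref{eq:dual} tends to $0$ in every $L^r$, $r<\infty$, as $n\to\infty$.

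By \eqref{eq:grad}, $\|\nabla_\omega\phi^n_s\|_\infty^2\le C(t-s)^{-1/2}\|\varphi\|_\infty$. Hence $\|M^n(\varphi)\|_{L^r}\le C_rN^{-1/2}\|\varphi\|_\infty^{1/2}$. Apply this to the components of $K(t,z,\cdot)$ and of $K(t,z,\cdot)-K(t,z',\cdot)$, where $K$ now denotes the perturbed kernel. Kolmogorov's continuity theorem bounds $\sup_z|M^n(K(t,z,\cdot))|$ by $C_rN^{-1/2}$ in $L^r$, uniformly in $n$. Consequently
\[
\zeta_t:=\Big(R_t-C\int_0^tg_sR_s\,ds\Big)_+\quad\text{satisfies}\quad\|\zeta_t\|_{L^r}\le C_rN^{-1/2}.
\]
Gr\"onwall's lemma gives $\int_0^TgR\le\exp(C\int_0^Tg)\int_0^Tg\zeta$. By H\"older's inequality, $\int_0^Tg$ and $\sqrt N\int_0^Tg\zeta$ are bounded in $L^1$. So $\sqrt N\int_0^TgR$ is tight, and \eqref{eq:dual} gives the conclusion.
\end{proof}

\subsection{An exceptional kernel}

\begin{proof}[Proof of Proposition \ref{prop:bad}]
The mean orientation $p(t)=\langle f_t,\omega\rangle$ of a weak solution satisfies
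\[
p'=-(d-1)\sigma p+\nu(\mathrm{Id}-\Pi[f_t])\Psi,\qquad\Psi=\operatorname{sign}(t-t_2)\,\frac p{|p|}.
\]
Let $\theta=\min(\sigma,\theta_0)$. By \eqref{eq:Pi}, $\Pi[f_t]\ge\theta\,\mathrm{Id}$ for $t\ge1$. Since $\Pi$ has trace one, also $\mathrm{Id}-\Pi[f_t]\ge\theta\,\mathrm{Id}$. Take $t_2=2+1/(\nu\theta)$. On $[1,t_2)$ we have $|p|'\le-\nu\theta$ wherever $p\ne0$, so $p=0$ on $[t_2-1,t_2]$.

To build a first solution, use the Lipschitz theory as long as $p\ne0$. Once $p=0$, continue without alignment; this keeps $p=0$ for all later times.

To build a second one, restart at time $t_2$ from $(1-\eta)f_{t_2}+\eta\delta_{z_0}$, with $z_0$ fixed and $0<\eta\le\frac12$. Now $p\ne0$, and \eqref{eq:Pi} gives $|p|'\ge-(d-1)\sigma|p|+\nu\theta/2$. These solutions are therefore global, and $|p(t)|\ge C^{-1}\min(1,t-t_2)$ uniformly in $\eta$. They are uniformly H\"older continuous in time, so a subsequence converges locally uniformly as $\eta\to0$. The lower bound on $|p|$ allows us to pass to the limit in $\Psi$. The limit continues $f|_{[0,t_2]}$ and has $p(t)\ne0$ for all $t>t_2$.
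\end{proof}

\appendix
\section{Some known results}\label{app}

\subsection{Change of drift}\label{app:gir}
Without the alignment term, equation \eqref{eq:sde} with a deterministic flow and the particle system both have Lipschitz coefficients. The alignment term is bounded and tangent to the sphere, where the noise is non-degenerate. Girsanov's theorem \cite[Sections 3.5 and 5.3]{KaS} therefore gives weak existence, and uniqueness of the joint law of the solution and the Brownian motions.

In the same way, the drifts in \eqref{eq:lin} can be replaced by other bounded tangent drifts under an equivalent probability $\P'$ which agrees with $\P$ on $\cF_0$. The density has moments of all orders. So for every $\vartheta\in(0,1)$ and every $\mathcal A\in\cF_T$,
\begin{equation}\label{eq:gir}
\P(\mathcal A)\le C_\vartheta\,\P'(\mathcal A)^\vartheta .
\end{equation}
If the drift of only one agent is changed, $C_\vartheta$ does not depend on $N$.

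\subsection{Superposition principle}\label{app:sup}
Consider a linear Fokker--Planck equation in Euclidean space with bounded Borel coefficients. Every weakly continuous solution with values in the probability measures is the flow of marginals of a weak solution of the associated stochastic equation \cite[Theorem 2.6]{Fig}, \cite[Theorem 2.5]{Tre}. We apply this after embedding $\cZ$ in a Euclidean space.

\subsection{H\"ormander's inequality}
Let $Y_0,\dots,Y_r$ be smooth vector fields which, together with their brackets, span the tangent space at every point. Put $\|v\|_{\mathcal W}^2=\|v\|_2^2+\sum_{i\ge1}\|Y_iv\|_2^2$ and let $\|\cdot\|_{\mathcal W'}$ be the dual norm. For each compact set there are $C,\gamma>0$ such that all smooth $v$ supported in it satisfy \cite[Sections 3--5]{Hor}
\begin{equation}\label{eq:hor}
\|v\|_{H^\gamma}\le C\big(\|v\|_{\mathcal W}+\|Y_0v\|_{\mathcal W'}\big).
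\end{equation}

\subsection{Gradient bound}\label{app:ks}
Let $Y_0,\dots,Y_r$ be $C_b^\infty$ vector fields on a Euclidean space. Assume that the $C_b^\infty$-module generated by $Y_1,\dots,Y_r$ and their iterated brackets with $Y_0,\dots,Y_r$ is finitely generated. Then the semigroup of $Y_0+\sum_{i\ge1}Y_i^2$ satisfies $\|Y_iP_t\varphi\|_\infty\le Ct^{-1/2}\|\varphi\|_\infty$ for $i\ge1$ and $t\le T$ \cite{KS,Kus}.

We use this for $Y_0=c\,v\cdot\nabla_x$ and the fields $\sqrt\sigma(v_i\partial_{v_j}-v_j\partial_{v_i})$, $i<j$, all multiplied by a cut-off in $|v|$ equal to $1$ near the unit sphere. The fields annihilate the cut-off, and without it they generate a finite-dimensional Lie algebra, so the hypothesis holds. The semigroup $P_t$ of $c\,\omega\cdot\nabla_x+\sigma\Delta_\omega$ thus satisfies
\begin{equation}\label{eq:ks}
\|\nabla_\omega P_t\varphi\|_\infty\le C\min\big(\Lip\varphi,\ t^{-1/2}\|\varphi\|_\infty\big),\qquad 0<t\le T.
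\end{equation}
The bound by $\Lip\varphi$ comes from the Lipschitz dependence of the diffusion on its starting point.

\end{document}
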